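\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}

\newcommand{\Irr}{\mathrm{Irr}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rat}{\overline{H}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Calogero-Moser partition: comparison with twisted Hecke algebras, and arbitrary characteristic}
\author{Claude}
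\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complex reflection group and every parameter, we show that the Calogero-Moser partition is obtained from the generic one by joining exactly the blocks of cyclotomic Hecke algebras twisted by roots of unity. This is a converse to the inclusion conjectured by Martino, and it expresses the Calogero-Moser hyperplanes in terms of Schur elements. We also determine the blocks of restricted rational Cherednik algebras in every characteristic, including those which divide the order of the group. For $G(l,1,n)$ they are always given by residues of multipartitions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The irreducible characters of a complex reflection group $W$ carry two partitions which depend on a parameter. The Calogero-Moser partition comes from the blocks of the restricted rational Cherednik algebra, and the partition into Rouquier families comes from a cyclotomic Hecke algebra. For $W=G(l,1,n)$, Martino described the first by residues of multipartitions and deduced that it is refined by the second, \cite{Mar1}. He conjectured this for all $W$, with equality at generic parameters. The inclusion was extended to further groups and parameters in \cite{Bel}, \cite{Mar2} and \cite{BT}, and Thiel showed that generic equality fails for $G_{25}$, \cite{Th1}. At special parameters equality fails already for the cyclic group of order $6$. Thiel asked what the exact relation between the two partitions is.

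\subsection{} Our first result, Theorem \ref{compare}, answers this question relative to the generic partitions, for all $W$. We allow the parameters of the Hecke algebra to be multiplied by roots of unity. The two partitions then arise from their generic versions by one and the same gluing. In particular they agree at all parameters as soon as they agree generically. We also identify the part of the gluing which the untwisted Rouquier families see. It follows that the Calogero-Moser hyperplanes can be read off from the Schur elements. These hyperplanes were computed by machine for many exceptional groups in \cite{BT}, where $G_{16}$--$G_{19}$, $G_{21}$ and $G_{32}$ were left open.

We do not compare the two generic partitions with each other, so we do not prove Martino's conjecture itself. We do show that the generic term cannot be omitted: for $G_{25}$ no collection of specialisations of the Hecke algebra produces the generic Calogero-Moser partition.

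\subsection{} Our second result concerns the ground field. In characteristic $p$, Bellamy and Martino found the blocks of the restricted algebra for $G(l,d,n)$ when $t=1$ and $p\nmid |W|$, \cite{BM}. Theorem \ref{blocks} gives the blocks for every $W$, every $p$ and all parameters, in terms of the character table. For $G(l,1,n)$ we obtain the residue criterion of \cite{Mar1} with no restriction on the characteristic or the parameters, Theorem \ref{wreath}. In particular $p$ may divide $l$ or be at most $n$.

\subsection{} Section 2 contains the definitions and the general statements, which are proved in sections 3 and 4. Section 5 treats wreath products. Several of our tools come from elsewhere. The use of a Jantzen sum formula to find blocks follows Lyle and Mathas, \cite{LM}, and the idea of obtaining such a formula as an Euler characteristic appears in \cite{AK}. The homotopy formula (\ref{homotopy}) is that of the Dunkl--de Rham complex, \cite{DO}. The reduction of blocks to primes of height one is in the spirit of \cite{Ch}, \cite{BR} and \cite{Th2}.

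\section{Calogero-Moser partition, Hecke algebras and the main results}

\subsection{Notation}\label{notation} Let $W\subset GL(\h)$ be a complex reflection group, $K=\Q(\mu_{|W|})$, and $\Z_K$ the ring of integers of $K$. Fix an algebraically closed field $F$ of characteristic $p\geq 0$. Fix also a complete discrete valuation ring $\cO\supset\Z_K$ with residue field $F$, valuation $\nu$ and uniformiser $\varpi$; if $p=0$ we take $\cO=F[[\varpi]]$. We realise $\h$ over $\cO$ by choosing any $W$-stable lattice, and use the same letter for this lattice and its reduction.

The Brauer character of $\chi\in\Irr W$ is denoted by $\bar\chi\in G_0(FW)$. A simple $FW$-module \textit{belongs to} a union of $p$-blocks $\Phi\subseteq \Irr W$ if it occurs in $\bar\chi$ for some $\chi\in\Phi$. If $p=0$ the $p$-blocks are singletons. The \textit{sides} of $\Phi$ are $\Phi$ and its complement. For two partitions of $\Irr W$ we write $\vee$ for their finest common coarsening.

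\subsection{Rational Cherednik algebras}\label{RCA} Let $t\in F$ and let $c$ be a conjugation invariant $F$-valued function on the reflections. The algebra $H=H_{t,c}$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by
\[ [x,x']=[y,y']=0,\qquad [y,x]=t\langle x,y\rangle+\sum_s c_s\langle s(x)-x,y\rangle s \qquad (x,x'\in\h^*,\ y,y'\in \h).\]
The same relations define an algebra over $\cO$. The PBW monomials span it, and they are independent over the fraction field by \cite[Theorem 1.3]{EG}. So the PBW theorem holds over $\cO$ and over $F$. We grade $H$ by $\deg \h^*=1$, $\deg W=0$ and $\deg\h=-1$. Put $z=\sum_s c_ss$, and let $c_\chi=\sum_s c_s\chi(s)/\chi(1)$ be the value of the central character of $\chi$ on $z$.

When $F=\C$ we also use the parameters $k=(k_{\mathcal C,j})$ of \cite{GGOR} and \cite{Mar1}. Here $\mathcal C$ is an orbit of reflecting hyperplanes with pointwise stabilisers of order $e_{\mathcal C}$, $j\in\Z/e_{\mathcal C}\Z$ and $k_{\mathcal C,0}=0$. If $s$ has its hyperplane in $\mathcal C$ then $c_s=\sum_j k_{\mathcal C,j}\det(s)^j$. Thus $c_\chi$ is a linear form in $k$. Its coefficients are rational and are algebraic integers, so they lie in $\Z$.

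\subsection{The Calogero-Moser partition}\label{CM} Suppose that $t=0$ or $p>0$. If $\alpha_s$ is a primitive linear form defining the hyperplane of $s$, then for $f\in S(\h^*)$
\[ [y,f]=t\,\partial_yf+\sum_s c_s\langle\alpha_s,y\rangle\frac{s(f)-f}{\alpha_s}\,s,\]
and there is a similar formula on $S(\h)$. So the $W$-invariants of $S(\h^*)$ and $S(\h)$ are central if $t=0$, and their $p$th powers are central if $t\neq0$. Let $I$ be the ideal generated by the non-constant homogeneous ones among these central elements. The \textit{restricted algebra} is the finite dimensional algebra $\rat=H/I$; see \cite{Go} and \cite{BM}.

The simple $\rat$-modules $L(S)$ are labelled by the simple $FW$-modules $S$. By Lemma \ref{linkage} below, the $L(S)$ with $S$ occurring in a given $\bar\chi$ lie in one block. So the blocks of $\rat$ correspond to the classes of a partition of $\Irr W$, the \textit{Calogero-Moser partition}. For $F=\C$ and $t=0$ we denote it by $CM_k$, and by $CM_\gen$ when $k$ is generic.

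\subsection{Blocks in arbitrary characteristic}\label{blocks} For $m\geq1$ let $\tau_m(w)$ be the trace of $w^m$ on the complex representation $\h^*$. Define integers $g_{\chi\psi}(m)$ by
\[ \tau_m\cdot\chi=\sum_{\psi\in\Irr W} g_{\chi\psi}(m)\,\psi.\]
An \textit{edge} is a triple $(\chi,\psi,m)$ with $g_{\chi\psi}(m)\neq0$. It \textit{joins} $\chi$ and $\psi$.

Choose lifts $\tilde t,\tilde c$ of $t,c$ to $\cO$ such that $m\tilde t+\tilde c_\psi-\tilde c_\chi\neq0$ for all $\chi,\psi$ and $m\geq1$. This excludes only countably many $\tilde t$, so it is possible. Put
\begin{equation}\label{Jdef} J_m(\chi)=\sum_\psi g_{\chi\psi}(m)\,\nu(m\tilde t+\tilde c_\psi-\tilde c_\chi)\,\bar\psi\ \in G_0(FW).\end{equation}

\begin{thm} Let $t=0$ or $p>0$. A subset $\Phi\subseteq\Irr W$ is a union of Calogero-Moser classes if and only if it is a union of $p$-blocks of $W$ and, for all $\chi$ and $m\geq1$, each simple $FW$-module occurring in $J_m(\chi)$ belongs to the same side of $\Phi$ as $\chi$.
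\end{thm}

If $p\nmid|W|$, the $\bar\psi$ are the distinct simple characters and there is no cancellation in (\ref{Jdef}). We obtain the following.

\begin{cor} If $p\nmid |W|$, the Calogero-Moser partition is generated by the edges $(\chi,\psi,m)$ with $mt=c_\chi-c_\psi$ in $F$.
\end{cor}

The corollary is false in the modular case; see \ref{fock}.

\subsection{Twisted Hecke algebras}\label{Hecke} Let $M$ be the number of roots of unity in $K$. Put $A=\Z_K[v_{\mathcal C,j}^{\pm1}: j\neq0]$ and $v_{\mathcal C,0}=1$. The generic Hecke algebra $\cH$ is the quotient of the group algebra over $A$ of the braid group of $W$ by the relations
\[ \prod_j\big(\mathbf s-e^{2\pi\sqrt{-1}j/e_{\mathcal C}}\,v_{\mathcal C,j}^M\big)=0,\]
where $\mathbf s$ is a generator of the monodromy around a hyperplane in $\mathcal C$. It is free of rank $|W|$; this theorem is due to many authors, see \cite{Ts} for references. It is split semisimple over the fraction field of $A$, \cite[Theorem 5.2]{Ma1}, and the specialisation $v\mapsto1$ labels its irreducible characters by $\Irr W$. For any homomorphism from $A$ to a domain $B$, the blocks of $B\cH=B\otimes_A\cH$ define a partition of $\Irr W$; see Lemma \ref{purity}.

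Put $k^*_{\mathcal C,j}=-k_{\mathcal C,-j}$. For a tuple $a=(a_{\mathcal C,j})_{j\neq0}$ of roots of unity, consider the specialisation
\begin{equation}\label{twist} v_{\mathcal C,j}\mapsto a_{\mathcal C,j}\,y^{k^*_{\mathcal C,j}}.\end{equation}
We define the following partitions.
\begin{itemize}
\item[$\bullet$] $\cB_{a,k}$ is given by the blocks over the field $\C(y)$, and $\cB_k=\bigvee_a\cB_{a,k}$. If $k$ is not integral, $\C(y)$ means the fraction field of the group algebra $\C[y^\C]$.
\item[$\bullet$] For integral $k$, $R_{a,k}$ is given by the blocks over the Rouquier ring $\Z_K[a][y^{\pm1},(y^r-1)^{-1}_{r\geq1}]$, and $\widehat R_k=\bigvee_aR_{a,k}$. Thus $R_k:=R_{1,k}$ is the partition into Rouquier families considered in \cite{Mar1}.
\item[$\bullet$] $R_\gen$ is the join of the block partitions over the local rings $A_{\p A}$, where $\p$ runs over the maximal ideals of $\Z_K$. By the next theorem it equals $R_k$ for generic integral $k$.
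\end{itemize}

\subsection{The comparison}\label{compare} Call an edge $(\chi,\psi,m)$ \textit{proper} if the linear forms $c_\chi$ and $c_\psi$ are different. In that case write $c_\chi-c_\psi=b\ell$, with $b$ a positive integer and $\ell$ a primitive integral form. Call the edge \textit{essential} if the denominator of $m/(bM)$ is a prime power.

\begin{thm} Let $W$ be any complex reflection group.
\begin{itemize}
\item[(i)] For every complex parameter $k$ we have $CM_k=CM_\gen\vee\cB_k$.
\item[(ii)] For every integral $k$ we have $\widehat R_k=R_\gen\vee\cB_k$.
\item[(iii)] $\cB_k$ is generated by the proper edges with $c_\chi(k)=c_\psi(k)$. For integral $k$, the partition $R_k$ is generated by $R_\gen$ and those of these edges which are essential.
\end{itemize}
\end{thm}

\subsection{Consequences}\label{conseq} Let $T=\mathrm{Spec}\,(\C\otimes_{\Z_K}A)$, a complex torus.

\begin{cor}
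\begin{itemize}
\item[(i)] $CM_k=\widehat R_k$ for all integral $k$ if and only if $CM_\gen=R_\gen$. If $R_\gen$ refines $CM_\gen$, then $R_{a,k}$ refines $CM_k$ for all $a$ and all integral $k$.
\item[(ii)] The locus in $T$ where $\cH$ is not semisimple is a union of hypersurfaces $X=\xi$, with $X$ a primitive monomial and $\xi$ a root of unity. We have $CM_k\neq CM_\gen$ if and only if $X(y^{k^*})=1$ for one of these monomials.
\item[(iii)] For $W=G_{25}$, the partition $CM_\gen$ is not a join of block partitions of specialisations of $\cH$.
\end{itemize}
\end{cor}

The equality $CM_\gen=R_\gen$ is known for $G(l,1,n)$, \cite{Mar1}, for $G(l,d,n)$ with $n\geq3$, \cite{Bel}, and for $G_4$, $G_5$, $G_6$, $G_8$, $G_{10}$, $G_{23}$, $G_{24}$ and $G_{26}$, \cite{Th1}. For these groups, the Calogero-Moser partition is therefore exactly the partition into twisted Rouquier families.

Suppose that $\cH$ has the symmetrising form assumed in \cite{Mar1}; see \cite{CCPP} for its existence in general. The locus in (ii) is then the zero set of the Schur elements, \cite[Theorem 7.4.7]{GP}. So the Calogero-Moser hyperplanes are given by \textit{all} the monomials in the factorised Schur elements of \cite{Ch}, and not only by the essential ones.

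\section{Proof of Theorem \ref{blocks}}

In this section $t$ is arbitrary unless $\rat$ is mentioned.

\subsection{Standard modules}\label{standard} Modules over $H$, or over its lift to $\cO$, will be graded and bounded below, with finitely generated graded pieces. The shift $\langle m\rangle$ raises degrees by $m$. For a $W$-module $N$, placed in degree $0$, put
\[ \Delta(N)=H\otimes_{S(\h)\rtimes W}N=S(\h^*)\otimes N,\qquad \nabla(N)=\bigoplus_{d\geq0}\Hom(S^d\h,N).\]
Here $\nabla(N)$ is the graded module coinduced from $S(\h^*)\rtimes W$. Both functors are exact. The identity of $N$ induces a natural map $\sigma:\Delta(N)\to\nabla(N)$, whose kernel is the largest graded submodule vanishing in degree $0$. For a simple $FW$-module $S$ the image of $\sigma$ is a simple module $L(S)$. Every simple graded module is a shift of one of these.

If the graded pieces of $X$ have finite length, put $\ch X=\sum_d[X_d]q^d\in G_0(FW)((q))$. Since $\ch L(S)\equiv[S]$ modulo $q$, the character of $X$ determines the composition multiplicities $[X:L(S)\langle m\rangle]$. Over $F$ the modules $\Delta(N)$ and $\nabla(N)$ have the same character, because $S^d(\h^*)$ and $(S^d\h)^*$ are reductions of lattices in one representation. So they have the same composition factors.

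\subsection{Linkage}\label{linkage} Call $\Phi\subseteq\Irr W$ \textit{saturated} if it is a union of $p$-blocks, and $S$ and $S'$ belong to the same side of $\Phi$ whenever $[\Delta(S):L(S')\langle m\rangle]\neq0$. Two characters are \textit{linked} if no saturated set separates them.

\begin{lem} Let $t=0$ or $p>0$. The central idempotents of $\rat$ correspond bijectively to the saturated sets.
\end{lem}
\begin{proof} A homogeneous central element of nonzero degree kills $L(S)$, as otherwise it would give an isomorphism with a proper shift. So $L(S)$ is an $\rat$-module. Simple modules of a finite dimensional graded algebra are gradable, so these are all the simple $\rat$-modules.

Let $e\in\rat$ be a central idempotent; it has degree $0$. It acts on the degree $0$ part $N$ of $\Delta(N)/I\Delta(N)$ naturally in $N$, and hence through a central idempotent of $FW$. So the $S$ with $eL(S)\neq0$ form a union $\Phi$ of $p$-blocks. Moreover $e$ acts by the same scalar on $L(S)$ and on $\Delta(S)/I\Delta(S)$. The layers $I^i\Delta(S)/I^{i+1}\Delta(S)$ are quotients of sums of shifts of the latter module. So $\Phi$ is saturated.

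Conversely, let $\Phi$ be saturated and let $S,S'$ belong to opposite sides. It suffices to split each graded extension
\[0\to L(S')\langle m\rangle\to X\to L(S)\to0,\]
since the ungraded $\mathrm{Ext}^1$ is the sum of the graded ones. If $m\geq0$, the lowest degree piece $X_0$ contains a copy of $S$ mapping onto $L(S)_0$. For $m=0$ this holds because $S$ and $S'$ lie in different $p$-blocks. We get a map $\Delta(S)\to X$, whose image does not involve $L(S')\langle m\rangle$ and so is a complement. If $m<0$, the lowest degree piece is $X_m=S'$, and we get a map $X\to\nabla(S')\langle m\rangle$ which is injective on $L(S')\langle m\rangle$. The target does not involve $L(S)$, so the kernel is a complement.
\end{proof}

\subsection{A sum formula}\label{sum} We now work over $\cO$, with the parameters $\tilde t,\tilde c$ of \ref{blocks}. Let $N$ be an $\cO W$-lattice with character $\chi$, and let $x_i$, $y_i$ be dual bases of $\h^*$, $\h$. The defining relations give $[\sum x_iy_i,x]=\tilde tx+[z,x]$. Hence $\sum x_iy_i$ acts on $\Delta(N)_m$ as the central element
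\[E_m=m\tilde t+z-\tilde c_\chi\in\cO W.\]
For $m\geq1$ this element is invertible over the fraction field. A vector of lowest degree in $\ker\sigma$ is killed by $\h$, hence by some $E_m$ with $m\geq1$. So $\sigma$ is injective. Its cokernel $Q$ has graded pieces of finite length, and $Q_0=0$.

\begin{prop} $\ch Q=\sum_{m\geq1}q^m\,\ch\Delta(J_m(\chi))$, where $\ch\Delta$ is extended linearly to $G_0(FW)$.
\end{prop}
\begin{proof} Fix $m\geq1$. For a module $X$ consider the complex of $\cO W$-modules
\[C^j(X)=\Lambda^j\h^*\otimes X_{m-j},\qquad \delta=\sum_i (x_i\wedge)\otimes y_i.\]
The series $\sum(-q)^j[\Lambda^j\h^*]$ and $\sum q^d[S^d\h^*]$ are mutually inverse. So we must show that $\sum_j(-1)^j[C^j(Q)]=J_m(\chi)$. Write $C=C(\Delta(N))$. The complex $C(\nabla(N))$ is dual to a Koszul complex of $S(\h)$, so it is exact. The long exact sequence gives
\begin{equation}\label{les}\sum_j(-1)^j[C^j(Q)]=-\sum_j(-1)^j[H^j(C)].\end{equation}

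The complex $C$ also carries the Koszul differential $\partial=\sum_i\iota_{y_i}\otimes x_i$ of $S(\h^*)$, which is exact. We claim that
\begin{equation}\label{homotopy}\delta\partial+\partial\delta=E_m,\end{equation}
with $W$ acting diagonally. Indeed the left side is $1\otimes\sum x_iy_i+\sum_{i,i'}(x_i\wedge\iota_{y_{i'}})\otimes[y_i,x_{i'}]$. Since $s-1$ has rank one on $\h^*$, the derivation of $\Lambda\h^*$ which it induces equals $\Lambda(s)-1$. So on $C^j$ the second sum is $j\tilde t+\sum_s\tilde c_s(s-1)\otimes s$. The first is $(m-j)\tilde t-\tilde c_\chi+\sum_s\tilde c_s\,1\otimes s$, and the claim follows.

Let $Z^j=C^j\cap\ker\partial$, so that $\partial$ identifies $C^j/Z^j$ with $Z^{j-1}$. On $Z^{j-1}$ we have $\partial\delta=E_m$, which is injective. Hence the $D^j=Z^j\oplus\delta Z^{j-1}$ form an exact subcomplex of $(C,\delta)$, and $C^j/D^j\cong Z^{j-1}/E_mZ^{j-1}$. So (\ref{les}) equals $\sum_j(-1)^j[Z^j/E_mZ^j]$.

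Filtering $Z^j$ by pure sublattices whose quotients have irreducible characters, we find
\[[Z^j/E_mZ^j]=\sum_\psi\langle Z^j,\psi\rangle\,\nu(m\tilde t+\tilde c_\psi-\tilde c_\chi)\,\bar\psi.\]
Finally, as ordinary characters $C^j=Z^j+Z^{j-1}$. By Newton's identity,
\[\sum_j(-1)^jZ^j=\sum_j(-1)^{j-1}j\,\Lambda^j\h^*\cdot S^{m-j}\h^*\cdot\chi=\tau_m\cdot\chi.\qedhere\]
\end{proof}

\subsection{}\label{support} In the modular case $\bar N=N/\varpi N$ need not be simple, so the usual Jantzen argument needs a supplement.

\begin{lem} Let $L=L(S')\langle m\rangle$ with $m\geq1$. Then $L$ is a composition factor of $Q$ if and only if it is one of $\Delta(\bar N)$.
\end{lem}
\begin{proof} Each $\varpi^iQ/\varpi^{i+1}Q$ is a quotient of $\nabla(\bar N)$, which gives one implication. For the other, let $U\subseteq\bar N$ be a minimal submodule such that $L$ occurs in $\Delta(U)$, and let $U'$ be a maximal submodule of $U$. The image of $\Delta(U)\to\nabla(U)$ is an extension of $L(U/U')$ by a submodule of $\nabla(U')$. Neither involves $L$. So $L$ occurs in the kernel of this map, and hence in the kernel of $\Delta(\bar N)\to\nabla(\bar N)$. The source and target have the same character, so $L$ occurs in the cokernel $Q/\varpi Q$.
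\end{proof}

\subsection{}\label{endproof} Theorem \ref{blocks} follows from Lemma \ref{linkage} and the next result.

\begin{prop} For any $t$, a union $\Phi$ of $p$-blocks is saturated if and only if, for all $\chi$ and $m$, the simple modules occurring in $J_m(\chi)$ belong to the side of $\chi$.
\end{prop}
\begin{proof} Let $\Phi$ be saturated. By Lemma \ref{support}, all composition factors of $Q$ are labelled by the side of $\chi$. The unitriangular matrix which relates the $\ch\Delta(S)$ to the $\ch L(S)$ preserves each side, and therefore so does its inverse. Now apply Proposition \ref{sum}.

Conversely, assume the condition on the $J_m(\chi)$. We show by induction on $d$ that $[\Delta(S):L(S')\langle d\rangle]=0$ for all $S,S'$ on opposite sides. This is clear for $d=0$. For $d\geq1$ choose $\chi$ such that $S$ occurs in $\bar\chi$. By Proposition \ref{sum}, $[Q:L(S')\langle d\rangle]$ is a linear combination of numbers $[\Delta(S''):L(S')\langle d-m\rangle]$ with $m\geq1$ and $S''$ on the side of $S$. These vanish by induction. By Lemma \ref{support}, $L(S')\langle d\rangle$ does not occur in $\Delta(\bar N)$, and so it does not occur in $\Delta(S)$.
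\end{proof}

The proof shows that in Theorem \ref{blocks} it is enough to test those $m$ which do not exceed the top degree of the modules $\Delta(S)/I\Delta(S)$. So the criterion is a finite one.

\section{Proof of Theorem \ref{compare}}

\subsection{Primes of height one}\label{purity} For $\Phi\subseteq\Irr W$, let $e_\Phi$ be the corresponding central idempotent of $\cH$ over the fraction field of $A$.

\begin{lem} Let $\phi:A\to B$ be a homomorphism to a domain. Specialisation gives a bijection onto the central idempotents of $B\cH$ from the set of those $e_\Phi$ which lie in $A_\q\cH$ for every prime $\q$ of height one with $\phi(\q)B\neq B$.
\end{lem}
\begin{proof} Suppose first that $B$ is a field, and let $\mathfrak r=\ker\phi$. A central idempotent of $B\cH$ is defined over a separable closure of the residue field of $\mathfrak r$. So it lifts to an idempotent $e$ of $A'\cH$, where $A'$ is the strict henselisation of $A_{\mathfrak r}$, a normal domain. By Nakayama's lemma $eA'\cH(1-e)=0=(1-e)A'\cH e$. Thus $e$ is central and equals some $e_\Phi$. Its coordinates lie in $A'\cap\mathrm{Frac}(A)=A_{\mathfrak r}$, which is the intersection of the $A_\q$ with $\q\subseteq\mathfrak r$ of height one. Over a local ring, central idempotents with the same reduction are equal, so $\Phi$ is unique.

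In general let $e\in B\cH$ be a central idempotent and $\mathfrak n$ a maximal ideal of $B$. Applying the first case to $B/\mathfrak n$, and then the last remark, we get $e=\phi(e_\Phi)$ in $B_{\mathfrak n}\cH$ with $e_\Phi\in A_{\phi^{-1}(\mathfrak n)}\cH$. The first case applied to $\mathrm{Frac}(B)$ shows that $\Phi$ is independent of $\mathfrak n$. The converse holds because $B=\bigcap B_{\mathfrak n}$.
\end{proof}

\subsection{Walls}\label{walls} For a complex parameter $\kappa$ define $v(\kappa)\in T$ by $v(\kappa)_{\mathcal C,j}=\exp(2\pi\sqrt{-1}\,\kappa^*_{\mathcal C,j}/M)$. Let $(\chi,\psi,m)$ be a proper edge, with $c_\chi-c_\psi=b\ell$. Its \textit{wall} is the affine hyperplane $c_\chi(\kappa)-c_\psi(\kappa)=m$. Let $X$ be the primitive monomial with $X(y^{k^*})=y^{\ell(k)}$, and put $\xi=\exp(2\pi\sqrt{-1}\,m/(bM))$. The image of the wall in $T$ is the hypersurface $X=\xi$. Let $\Psi$ be the minimal polynomial of $\xi$ over $K$. Then $\Psi(X)$ generates a prime ideal of $A$ of height one.

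\begin{prop} For any homomorphism $\phi:A\to B$ to a domain, the block partition of $B\cH$ is generated by
\begin{itemize}
\item[(a)] the block partitions of $A_{\p A}\cH$, for the maximal ideals $\p\subset\Z_K$ with $\phi(\p)B\neq B$, and
\item[(b)] the proper edges for which $\phi(\Psi(X))$ is not a unit.
\end{itemize}
\end{prop}
\begin{proof} Consider the category $\mathsf O_\kappa$ of \cite{GGOR}, with $F=\C$, $t=1$ and parameter $\kappa$. It is a highest weight category with standard objects $\Delta(\chi)$, and the grading of these is given by the Euler element. So its blocks are the linkage classes of \ref{linkage}. By Proposition \ref{endproof} they are generated by the edges whose wall contains $\kappa$.

The functor $\mathrm{KZ}$ from $\mathsf O_\kappa$ to modules over the specialisation of $\cH$ at $v(\kappa)$ induces a bijection on blocks, \cite[Corollary 5.18]{GGOR}. The representation $\mathrm{KZ}(\Delta(\chi))$ depends holomorphically on $\kappa$ and is $\chi$ at $\kappa=0$. Its character is therefore the specialisation at $v(\kappa)$ of the generic character labelled by $\chi$, first for $\kappa$ near $0$ and then for all $\kappa$ by analytic continuation. So the bijection respects the labels.

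By Lemma \ref{purity}, $e_\Phi$ is thus regular at $v(\kappa)$ if and only if $\kappa$ lies on no wall of an edge joining the two sides of $\Phi$. Hence the polar locus of $e_\Phi$ in $T$ is the union of the hypersurfaces $X=\xi$ of these edges. A prime $\q\subset A$ of height one either has the form $\p A$ or meets $\Z$ trivially. In the second case we conclude that $e_\Phi\notin A_\q\cH$ if and only if $\q=(\Psi(X))$ for one of these edges. Now apply Lemma \ref{purity} to $B$.
\end{proof}

\subsection{} We can now compare the partitions.

\begin{proof}[Proof of Theorem \ref{compare}] The specialisation (\ref{twist}) sends $\Psi(X)$ to $\Psi(X(a)y^{\ell(k)})$. If $\ell(k)\neq0$, this is nonzero in $\C(y)$. For integral $k$ it divides some $y^r-1$ up to a power of $y$, so it is a unit of the Rouquier ring. If $\ell(k)=0$ it equals $\Psi(X(a))$, which vanishes for a suitable $a$ because $X$ is primitive.

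Every $\p$ generates the unit ideal of $\C(y)$, and none generates the unit ideal of a Rouquier ring. Proposition \ref{walls} now gives (ii) and the first statement of (iii).

For $a=1$ and $\ell(k)=0$ we obtain $\Psi(1)$, the norm of $1-\xi$. We have $\xi\neq1$, since $\kappa=0$ lies on no wall. So $\Psi(1)$ is a non-unit exactly when $\xi$ has prime power order, that is, when the edge is essential. This completes (iii).

By Corollary \ref{blocks}, $CM_k$ is generated by all the edges with $c_\chi(k)=c_\psi(k)$, and $CM_\gen$ by the edges which are not proper. Together with (iii) this gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{conseq}] Part (i) is immediate, since $\cB_k$ is trivial for generic $k$.

If $\kappa$ lies on no wall then all the $J_m(\chi)$ vanish. By Proposition \ref{sum} we get $\Delta(\chi)\cong\nabla(\chi)$, so $\mathsf O_\kappa$ is semisimple, and hence so is $\cH$ at $v(\kappa)$. If $\kappa$ lies on a wall, the specialisation has fewer than $|\Irr W|$ blocks, so by Tits' deformation theorem it is not semisimple. Thus the locus in (ii) is the union of the hypersurfaces of the proper edges. The form $c_\chi$ is constant on each class of $CM_\gen$, so a proper edge never joins two characters in one such class. Hence $CM_k\neq CM_\gen$ if and only if $\ell(k)=0$ for some proper edge. This is (ii).

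For the same reason, if the block partition of $B\cH$ refines $CM_\gen$, then no edge occurs in Proposition \ref{walls}(b), and so the partition refines $R_\gen$. For $G_{25}$ the partition $R_\gen$ is strictly finer than $CM_\gen$, \cite{Th1}. This gives (iii).
\end{proof}

\section{The groups $G(l,1,n)$}

\subsection{Residues}\label{wreath} Let $W=G(l,1,n)=\mu_l\wr S_n$, and let $F$ be arbitrary again. We label $\Irr W$ by multipartitions $\bl=(\lambda^{(i)})_{i\in\Z/l\Z}$ of $n$, where the $i$th component corresponds to the character $\zeta\mapsto\zeta^{-i}$ of $\mu_l$. Let $c_1$ be the value of $c$ on the non-diagonal reflections, and $b_\zeta$ its value on the diagonal reflections of determinant $\zeta$. Put
\[h=lc_1,\qquad\theta_i=\sum_{\zeta\neq1}b_\zeta\zeta^{-i}.\]
The \textit{residue} of the node in row $r$ and column $r'$ of $\lambda^{(i)}$ is $\theta_i+h(r'-r)$. By the usual formula for the Jucys--Murphy elements, $c_{\bl}$ is the sum of the residues of $\bl$.

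\begin{thm} Let $t=0$ or $p>0$, with no further condition on $p$, $l$, $n$ or $c$. Then $\bl$ and $\bmu$ lie in the same Calogero-Moser class if and only if their multisets of residues have the same image in $F/\Z t$.
\end{thm}

For $F=\C$ this is the criterion of \cite{Mar1} and \cite{Mar2}, and for $t=1$, $p\nmid|W|$ it is that of \cite{BM}.

We shall use the $p$-blocks of $W$, \cite{Os}. Let $l'$ be the part of $l$ prime to $p$. If $p>0$ and $p\nmid l$, two multipartitions lie in the same $p$-block exactly when corresponding components have the same multiset of contents modulo $p$. If $p\mid l$, the condition is that, for each class modulo $l'$, they have equally many nodes in the components indexed by that class. In this case $h=0$ and $\theta_i$ depends only on $i$ modulo $l'$. In both cases the multiset of residues is constant on $p$-blocks.

\subsection{Rim hooks}\label{hooks} Let $D_d^i$ be the operator which sums over all ways of removing a rim hook of length $d$ from the $i$th component, with the usual signs. Let $U_d^i$ be its adjoint, which adds rim hooks. For a cycle $\gamma$ of $w\in W$, let $|\gamma|$ be its length and $\omega_\gamma\in\mu_l$ its cycle product. The Murnaghan--Nakayama rule for $W$ (see \cite[I, Appendix B]{Mac}) and its adjoint form are
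\[\bl(w)=\sum_i\omega_\gamma^{-i}\,(D^i_{|\gamma|}\bl)(w\setminus\gamma),\qquad (U_d^jf)(w)=\sum_{|\gamma|=d}d\,\omega_\gamma^{-j}f(w\setminus\gamma).\]
We have $\tau_m(w)=\sum|\gamma|\,\omega_\gamma^{-m/|\gamma|}$, summed over the cycles whose length divides $m$. Therefore
\begin{equation}\label{adams}\tau_m\cdot\bl=\sum_{d\mid m}\sum_iU_d^{i+m/d}D_d^i\,\bl.\end{equation}

Each term on the right comes from a \textit{move}. A move removes from component $i$ a rim hook with contents $u,\dots,u+d-1$, and then adds to component $j$ one with contents $u',\dots,u'+d-1$. Its \textit{shift} is $\epsilon=\theta_j-\theta_i+h(u'-u)$. If the result is $\bmu$, then $c_{\bmu}-c_{\bl}=d\epsilon$. Call the move \textit{admissible} if $\epsilon\in\Z t$.

\begin{lem} Two multipartitions of $n$ have the same residues in $F/\Z t$ if and only if they are connected by admissible moves. If $h\in\Z t$, moves with $d=1$ suffice.
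\end{lem}
\begin{proof} Admissible moves clearly preserve the residues. If $h\in\Z t$, the residue of a node in $F/\Z t$ depends only on its component, and the converse is clear too.

Otherwise, choose $q\in\C^*$ whose order is that of $h$ in $F/\Z t$. Choose $Q_i\in\C^*$ such that $Q_i=q^rQ_j$ if and only if $\theta_i\equiv\theta_j+rh$ modulo $\Z t$. By \cite[Theorem 2.11]{LM}, multipartitions with the same multiset of residues $Q_iq^{\mathrm{content}}$ are connected by nonzero Jantzen coefficients of the cyclotomic $q$-Schur algebra. By their definition in \cite[\S2]{LM}, such a coefficient is nonzero only for a pair related by a move in which the feet of the two rim hooks have the same residue. Such a move is admissible.
\end{proof}

\subsection{}\label{special} To produce links we reduce from characteristic zero. The next lemma holds for any $W$.

\begin{lem} Let $(\chi,\psi,m)$ be an edge. If $t,c$ have lifts $t',c'$ to $\cO$ with $mt'=c'_\chi-c'_\psi$, then $\chi$ and $\psi$ are linked over $F$.
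\end{lem}
\begin{proof} By Proposition \ref{endproof}, they are linked for the parameters $t',c'$ over an algebraic closure of $\mathrm{Frac}(\cO)$. So it suffices to show that $\chi$ and $\psi$ are linked over $F$ whenever $[\Delta(\chi):L(\psi)\langle r\rangle]\neq0$ in characteristic zero.

Each simple module in characteristic zero has a graded $\cO$-form, namely the image of $\sigma$ for a lattice. The reduction of the form of $L(\psi)$ has $\bar\psi$ in degree $0$, so it involves $L(S')$ for every $S'$ occurring in $\bar\psi$. Reducing the expansion of $\ch\Delta(\chi)$ into simple characters, we see that $L(S')\langle r\rangle$ occurs in $\Delta(S)$ for some $S$ occurring in $\bar\chi$.
\end{proof}

\subsection{} We now prove the residue criterion.

\begin{proof}[Proof of Theorem \ref{wreath}] A term of (\ref{adams}) contributes to $J_m(\bl)$ with weight $\nu(d)+\nu(\frac md\tilde t+\tilde\epsilon)$. The contributions of $\nu(d)$ add up to zero. Indeed $\nu(d)=0$ if $p\nmid d$, while if $p\mid d$ the image of $U_d^j$ vanishes on $p$-regular elements. The second summand is zero unless the move is admissible. Residues are constant on $p$-blocks. So by Theorem \ref{blocks}, the set of multipartitions with given residues in $F/\Z t$ is a union of Calogero-Moser classes.

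Conversely, let $\bmu\neq\bl$ arise from $\bl$ by an admissible move. By Lemma \ref{hooks} it suffices to show that they are linked, and we may assume that $d=1$ if $p\mid l$. There are three cases.

\textit{Case 1: $i\not\equiv j$ modulo $l'$.} Choose $e\geq1$ with $e\equiv j-i$ modulo $l'$ and $et+\epsilon=0$. If $p\mid l$, add the node to component $i+e$ instead of $j$. This changes neither $\epsilon$ nor the $p$-block of $\bmu$. So we may assume that $j\equiv i+e$ modulo $l$. There is only one move from $\bl$ to $\bmu$, and (\ref{adams}) gives $g_{\bl\bmu}(de)=\pm1$. Let $\zeta$ be a primitive $l'$th root of unity. The coefficient $\zeta^{-j}-\zeta^{-i}$ of $b_\zeta$ in the linear form $et+\epsilon$ is a unit of $\cO$. Hence the parameters have lifts on which this form vanishes, and Lemma \ref{special} applies with $m=de$.

\textit{Case 2: $i\equiv j$ modulo $l'$ and $p\mid l$.} Then $\bl$ and $\bmu$ lie in the same $p$-block.

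\textit{Case 3: $i=j$ and $p\nmid l$.} Put $d'=|u'-u|$, which is nonzero as $\bmu\neq\bl$. The $\beta$-set of $\mu^{(i)}$ is obtained from that of $\lambda^{(i)}$ by replacing two entries with two others. The two ways of matching old entries with new ones give exactly two moves from $\bl$ to $\bmu$. They have opposite signs and distinct lengths $d$ and $d'$. By (\ref{adams}), $g_{\bl\bmu}$ is, up to sign, the difference of the indicator functions of $ld\Z$ and $ld'\Z$.

If $p\mid dd'$, the move preserves the multiset of contents modulo $p$, so $\bl$ and $\bmu$ lie in the same $p$-block. Otherwise $g_{\bl\bmu}$ is a nonzero function whose period is prime to $p$. So we can choose $m\geq1$ with $g_{\bl\bmu}(m)\neq0$ and $mt+d\epsilon=0$. The coefficient $\pm ldd'$ of $c_1$ in this form is a unit of $\cO$, and Lemma \ref{special} applies again.
\end{proof}

\subsection{}\label{fock} The cancellation in (\ref{Jdef}) does affect the answer. Let $p$ be odd, $W=G(2,1,p)$, $t=0$ and $\theta_0-\theta_1\notin\Z h$. The characters $\bl=((p),\emptyset)$ and $\bmu=(\emptyset,(p))$ satisfy $g_{\bl\bmu}(p)=1$, and $c_{\bl}=c_{\bmu}$ in $F$. By Theorem \ref{wreath} they lie in different classes.

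Finally, the Fock space interpretation in \cite{Mar1} has an affine counterpart. In the level $l$ Fock space of $\widehat{\mathfrak{sl}}_p$ with charge $(s_i)$, the basis vector labelled by $\bl$ has weight $\sum_i\Lambda_{s_i}-\sum\alpha_{s_i+r'-r}$, where the second sum runs over the nodes of $\bl$. Theorem \ref{wreath} therefore gives the following.

\begin{cor} Let $p>0$, $t=0$, $h\neq0$ and $\theta_i=\theta_0+hs_i$ with $s_i\in\Z$. Two multipartitions of $n$ lie in the same Calogero-Moser class if and only if the corresponding basis vectors of this Fock space have the same weight.
\end{cor}

\end{document}
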